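\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\par\smallskip\noindent}

\title[Ground states for NLS with a single-well defect]{Uniqueness and stability of ground states\\ for NLS with an arbitrary single-well defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

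\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation with a defect shaped as a single well. In the plane this means any radial nondecreasing potential. On the line it means any potential that decreases and then increases to the same limit, with no symmetry, possibly with a delta interaction at the bottom. For every power $p>1$ we prove that the positive standing wave of a given frequency is unique and nondegenerate. For $p\le3$ we prove that its mass increases with the frequency. Hence the constrained energy minimizer is unique up to phase and orbitally stable, and energy and action ground states coincide. In particular, the planar attractive Gross--Pitaevskii functional has a unique positive minimizer for every radial nondecreasing trap and every coupling below the critical one. Counterexamples show that the bound $p\le3$ is sharp on the line and that the results fail in every dimension $n\ge3$.
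\end{abstract}

\maketitle

\section{Introduction}

A condensate or a light beam held by an attractive inhomogeneity is described by the focusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_t v=Hv-|v|^{p-1}v,\qquad x\in\R^n,\quad p>1,
\end{equation}
where $H$ is the laplacian perturbed by the defect. Standing waves $e^{i\om t}u(x)$ correspond to solutions of
\begin{equation}\label{stat}
Hu+\om u=|u|^{p-1}u .
\end{equation}
Two kinds of standing waves are called ground states. \emph{Energy ground states} minimize the energy at fixed mass, and \emph{action ground states} minimize the action on the Nehari manifold at fixed $\om$.

Adami, Noja and Visciglia \cite{ANV} proved an abstract compactness theorem for the first problem and applied it to three point defects on the line. By the argument of Cazenave and Lions \cite{CL}, compactness gives stability of the \emph{set} of minimizers. To identify this set they solved \eqref{stat} explicitly and checked that the mass increases with $\om$. For a general defect no formula is available. It is then unclear whether the set is a single orbit, whether each of its elements is stable, and whether the two notions of ground state agree. For NLS with a potential, the study of the ground state branch and of its mass goes back to Rose and Weinstein \cite{RW}. The two notions are compared in general in \cite{DST}.

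Two wells cause symmetry breaking, so the natural setting is a single well. On the line the case of regular \emph{even} wells is understood: see Jeanjean and Stuart \cite{JS} for the branch of positive solutions, and McLeod, Stuart and Troy \cite{MST} for the monotonicity of the mass.

In the plane, the results known to us ask much more of the potential $V$ than monotonicity. Kwong's uniqueness theorem \cite{K} has been extended under sign conditions on expressions involving $V$ and its derivatives \cite{Y,KT,BO,SW}, and to the harmonic potential \cite{HO}. Monotonicity of the mass is known for the ball \cite{NTV}, and under hypotheses on quantities such as $2V+rV'$ \cite{HS}. The attractive Gross--Pitaevskii functional has minimizers exactly below a critical coupling \cite{GS}. For suitable traps, their uniqueness was proved for almost every coupling in \cite{GWZZ} and for couplings close to the critical one in \cite{GLW}. For the planar point interaction, which we do not treat, see \cite{ABCT,F,BNS}.

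Here we show that in dimensions one and two the single-well shape is enough. We need no smoothness, no condition on derivatives and, on the line, no symmetry. Uniqueness and nondegeneracy hold for all $p>1$, and the mass is increasing for $p\le3$. On the line the exponent $3$ is sharp, although for even wells one can reach $5$. In dimension $n\ge3$ a single well can carry two positive solutions with the same frequency, and two energy ground states with the same mass.

In the plane we start from the classical comparison between a solution $w$ of the linearized equation and the generator of dilations \cite{K,M,NTV}. This produces the integral of $uw$ against $d(r^2V)$, a measure with no sign structure for a general well. We do not estimate the measure. Instead we use the fact that $uw$ is \emph{decreasing} until after it has changed sign (Lemma \ref{lem:key}). If $V+\om$ is still nonpositive when $uw$ stops decreasing, a Riccati barrier concludes the argument. On the line, uniqueness follows by applying the functional of \cite{Y,SW} between consecutive critical points of the ratio of two solutions. Monotonicity of the mass comes from the pointwise identity \eqref{magic}.

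The paper is organized as follows. Section \ref{sec:res} states the main theorem and its applications. The theorem is proved in Section \ref{sec:plane} for the plane and in Section \ref{sec:line} for the line. The corollaries are proved in Section \ref{sec:cor}. Appendix I reviews the standard facts on existence and symmetry that we use, and Appendix II constructs the counterexamples.

\section{A General Result and Applications to Ground States}\label{sec:res}

We consider the quadratic form
$$
Q(u)=\int_{\R^n}\big(|\nabla u|^2+V|u|^2\big)\,dx-\alpha|u(0)|^2,\qquad
\HH=\Big\{u\in H^1(\R^n):\int V_+|u|^2<\infty\Big\},
$$
where the last term of $Q$ is present only if $n=1$. The associated selfadjoint operator is $H$.

\begin{definition}
We call $H$ a \emph{single well} in either of the following cases.
\begin{itemize}
\item $n=2$. The potential $V=V(r)$ is radial, nondecreasing and not constant on $(0,\infty)$, and $V\in L^s_{loc}(\R^2)$ for some $s>1$.
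\item $n=1$. The potential $V\in L^1_{loc}(\R)$ is nonincreasing on $\R^-$ and nondecreasing on $\R^+$, with the same limit at $\pm\infty$. Moreover $\alpha\ge0$, and $\alpha>0$ if $V$ is constant.
\end{itemize}
The limit $V_\infty$ of $V$ at infinity may be finite or $+\infty$.
\end{definition}

\begin{example}
The definition includes square wells, staircases, Gaussian wells and radial traps of arbitrary growth. In the plane it includes the attractive Coulomb and Yukawa potentials. On the line it includes the attractive $\delta$ potential, alone or at the bottom of an asymmetric well.
\end{example}

The bottom $-\om_0$ of the spectrum of a single well is an eigenvalue below $V_\infty$, with a positive eigenfunction. For $V_\infty<\infty$ this is the fact that attractive potentials always bind when $n\le2$ (see \cite{S}). For $\om>\om_0$, the form $Q_\om(u):=Q(u)+\om\|u\|_2^2$ is the square of an equivalent norm on $\HH$. The energy and the action are
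$$
\EE(u)=\frac12Q(u)-\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad \SSS_\om(u)=\EE(u)+\frac\om2\|u\|_2^2 .
$$
An energy ground state of mass $\mu$ minimizes $\EE$ on $\{\|u\|_2^2=\mu\}$. An action ground state minimizes $\SSS_\om$ on the Nehari manifold $\{u\ne0: Q_\om(u)=\|u\|_{p+1}^{p+1}\}$. We denote by $\Phi$ the positive radial $H^1$ solution of $-\Delta\Phi+\Phi=\Phi^p$.

\begin{thm}\label{thm:main}
Let $n\in\{1,2\}$, let $H$ be a single well and let $p>1$.
\begin{itemize}
\item[a)] Equation \eqref{stat} has a positive solution in $\HH$ if and only if $\om>\om_0$. This solution $u_\om$ is unique.
\item[b)] The operator $L=H+\om-pu_\om^{p-1}$ has trivial kernel, and $\om\mapsto u_\om\in\HH$ is of class $C^1$.
\item[c)] Let $M(\om)=\|u_\om\|_2^2$. If $p\le3$, then $M'(\om)>0$ for every $\om>\om_0$. If $n=1$ and $V$ is even, the same holds for $p\le5$.
\end{itemize}
\end{thm}

The case of even wells on the line is essentially that of \cite{JS,MST}. We include it because the proof takes a few lines and covers singular and unbounded potentials.

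\medskip\noindent
1. The first application identifies the ground states. Set $\mu_*=\infty$ if $p<1+4/n$, and $\mu_*=\|\Phi\|_2^2$ if $p=1+4/n$.

\begin{cor}\label{cor:gs}
Under the hypotheses of Theorem \ref{thm:main} c), $M$ is a diffeomorphism of $(\om_0,\infty)$ onto $(0,\mu_*)$. Let $\mu=M(\om)$. Then:
\begin{itemize}
\item[a)] every minimizing sequence for $\EE$ at mass $\mu$ is relatively compact in $\HH$;
\item[b)] the set of energy ground states of mass $\mu$ and the set of action ground states of frequency $\om$ both equal $\{e^{i\vartheta}u_\om:\vartheta\in\R\}$;
\item[c)] this orbit is stable: for every $\ep>0$ there is $\delta>0$ such that any solution of \eqref{NLS} which conserves mass and energy, and starts within $\HH$-distance $\delta$ of the orbit, stays within distance $\ep$ of it.
\end{itemize}
\end{cor}

\noindent
2. The second application concerns planar attractive condensates.

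\begin{cor}\label{cor:GP}
Let $n=2$ and let $H$ be a single well. For every $0<a<\|\Phi\|_2^2$, where $p=3$, the functional
$$
\int_{\R^2}\Big(|\nabla u|^2+V|u|^2-\frac a2|u|^4\Big)dx,\qquad \|u\|_2=1,
$$
has exactly one minimizer up to phase. The positive minimizer is a $C^1$ function of $a$, and it is the only positive constrained critical point. For $a\ge\|\Phi\|_2^2$ there is no positive constrained critical point.
\end{cor}

\noindent
3. Finally, the restrictions on $p$ and $n$ cannot be removed.

\begin{prop}\label{prop:sharp}
\begin{itemize}
\item[a)] Let $n=1$ and $p>3$. There is a single well for which $M'(\om)<0$ at some $\om$. If $p<5$, it has two energy ground states with equal masses and different frequencies.
\item[b)] Let $n\ge3$ and $\max\{1,\frac2{n-2}\}<p<\frac{n+2}{n-2}$. There is a bounded, compactly supported, radial nondecreasing $V$ for which \eqref{stat} with $\om=1$ has at least two positive solutions.
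\item[c)] Let $n\ge3$. There is a radial square well which, for every $p<1+4/n$ close enough to $1+4/n$, has two energy ground states with equal masses and different frequencies.
\end{itemize}
\end{prop}

\begin{remark}
The $\delta'$ and dipole interactions are not single wells, and the explicit solutions in \cite{ANV} show that uniqueness can fail for them. The exponent $3$ also appears as a threshold for the repulsive $\delta$ potential in the class of even functions \cite{FJ}. All stability statements in this paper concern orbital stability.
\end{remark}

\section{Proof of Theorem \ref{thm:main} in the Plane}\label{sec:plane}

We begin with three remarks that hold in both dimensions.

First, testing \eqref{stat} with the first eigenfunction of $H$ shows that a positive solution requires $\om>\om_0$. For such $\om$ one exists by Lemma \ref{lem:var}. From now on $\om>\om_0$ and
$$\la:=V+\om ,$$
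so that $\la(\infty)>0$. Monotone functions are taken right-continuous, and $d\la$ is a Stieltjes measure.

Second, $L:\HH\to\HH^*$ is a compact perturbation of an isomorphism. Once uniqueness and $\ker L=\{0\}$ are known, the implicit function theorem applied to $(H+\om)u=u_+^p$ shows that $u_\om$ is $C^1$ in $\om$. Then $w=\partial_\om u_\om$ satisfies
\begin{equation}\label{w}
Lw=-u,\qquad M'=2\int uw,\qquad (p-1)\int u^pw=\int u^2 ,
\end{equation}
where the last identity follows from $Lu=-(p-1)u^p$.

Third, for c) it is enough to prove that $M'$ never vanishes. Indeed, by uniqueness the least action of Lemma \ref{lem:var} is $d(\om)=\SSS_\om(u_\om)$, so that
\begin{equation}\label{dprime}
d'=M/2 .
\end{equation}
Since $d(\om)=o(\om-\om_0)$, we have $\liminf_{\om\downarrow\om_0}M=0$, and $M$ cannot be decreasing.

\smallskip
The shape of the well enters through the following inequality.

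\begin{lem}\label{lem:key}
Let $k\in\{1,2\}$ and $0<b<R\le\infty$. Let $\la$ be nondecreasing on $(0,R)$, with $r^{k-1}\la$ integrable near $0$. Let $f$ be continuous on $[0,R)$, strictly decreasing on $(0,b)$ and negative on $(b,R)$. Then
$$
I(r)=\int_{(0,r]}f\,d\big[s^k(\la(s)-\la(b))\big]
$$
is nonpositive and nonincreasing for $r\in(b,R)$. Unless $\la$ is constant, $I(R-)<0$.
\end{lem}

\begin{proof}
Monotonicity and integrability give $s^k\la(s)\to0$ as $s\to0$. Integrating by parts,
$$
I(b)=-\int_0^bs^k(\la(s)-\la(b))\,df\le0 .
$$
On $[b,R)$ the function $s^k(\la(s)-\la(b))$ is nondecreasing, while $f<0$ on $(b,R)$. Both contributions vanish only if $\la\equiv\la(b)$.
\end{proof}

Now let $n=2$. By Lemma \ref{lem:sym} positive solutions are radial, and by elliptic regularity they are continuous. Hence they are among the solutions $u(r;a)$, $a>0$, of
$$
u(r)=a+\int_0^r\log(r/s)\,(\la u-|u|^{p-1}u)\,s\,ds .
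$$
Since $s\la\log s$ is integrable near $0$, this Volterra equation has a unique solution. It is $C^1$ in $a$, satisfies $ru'\to0$ at the origin, and cannot blow up while it is positive.

We call $a$ \emph{admissible} if either $u(\cdot\,;a)$ has a first zero $R=R(a)<\infty$, or it is positive and belongs to $\HH$. In the second case we put $R=\infty$. On $(0,R)$ we define
$$
q=\la-u^{p-1},\qquad \theta=-\frac{ru'}u,\qquad Z=r^2u^{p-1},\qquad T=r^2(u'^2-qu^2),
$$
and we set $\gamma=2/(p-1)$. From $(ru')'=rqu$ we get
\begin{equation}\label{basic}
r\theta'=\frac T{u^2},\qquad rZ'=-(p-1)(\theta-\gamma)Z,\qquad dT=-u^2\,d(r^2q).
\end{equation}
The functions $\theta$, $Z$, $T$ tend to $0$ at the origin.

\step{First step: if $a$ is admissible, then $u'<0$ and $T>0$ on $(0,R)$, and $\theta\uparrow\infty$, $Z\to0$ as $r\uparrow R$}
The function $h=\frac12u'^2-\frac12\la u^2+\frac1{p+1}u^{p+1}$ satisfies $dh=-r^{-1}u'^2dr-\frac12u^2d\la\le0$. If $R<\infty$, then $h(R-)>0$. If $R=\infty$, then $rh$ is integrable. In both cases $h\ge0$.

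It follows that $q<0$ near every zero of $u'$. Also $q<0$ near $r=0$: either $\la(0+)=-\infty$, or $u'(0)=0$ and the same argument applies. Since $(ru')'=rqu$, the function $ru'$ is negative near $0$ and cannot return to $0$. Thus $u'<0$, and $q$ is increasing.

Where $q\le0$ we clearly have $T>0$. On the final interval where $q>0$, the function $r^2q$ is strictly increasing, so $T$ is strictly decreasing. Its limit is $R^2u'(R)^2$ if $R<\infty$. If $R=\infty$ its limit is $0$, because $T/r$ is integrable. So $T>0$, and $\theta$ is increasing.

If $R<\infty$, the limits of $\theta$ and $Z$ are clear. If $R=\infty$, then $\theta^2>r^2q\to\infty$, and \eqref{basic} gives $Z\to0$.

\step{Second step: the linearized equation}
Let $a$ be admissible, and put
$$
w=\partial_au,\qquad \phi=\frac wu,\qquad f=uw,\qquad y=r(u'w-uw')=-ru^2\phi' .
$$
Then $f(0)>0$, $y(0)=0$ and
\begin{equation}\label{fy}
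ry'=(p-1)Zf,\qquad rf'=-2\theta f-y .
\end{equation}
We claim that
\begin{equation}\label{claim}
y>0\ \hbox{ on }(0,R)\qquad\hbox{and}\qquad \lim_{r\uparrow R}y(r)>0 .
\end{equation}
The first assertion makes $\phi$ decreasing, so $y$ is then eventually monotone and the limit exists.

Suppose that \eqref{claim} fails. Then there is $r_*\le R$ such that $y>0$ on $(0,r_*)$ and $y(r_*-)=0$. On this interval $\phi$ is strictly decreasing, and by \eqref{fy} it has a zero $r_0$. On $(0,r_0]$ we have $f'<0$. If $f'$ stayed negative up to $r_*$, then $rf'=2\theta|f|-y$ would be positive near $r_*$, which is absurd. So $f'$ has a first zero $r_1\in(r_0,r_*)$.

Consider the Wronskian of $w$ and $ru'+\gamma u$, namely
$$
W=(\theta-\gamma)y+T\phi .
$$
By \eqref{basic} and \eqref{fy} we have $y\,d\theta+T\,d\phi=0$ and $(\theta-\gamma)\,dy+f\,dZ=0$. Since $r^2q=r^2\la-Z$, it follows that
\begin{equation}\label{dW}
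dW=-f\,d(r^2\la),\qquad W(0+)=0 .
\end{equation}
We distinguish two cases.

\smallskip
\emph{Case 1: $\la(b)>0$ for some $b\in(r_0,r_1)$.} By \eqref{dW} and Lemma \ref{lem:key},
$$
W(r)\ge-2\la(b)\int_0^rf\,s\,ds\qquad\hbox{for }b<r<r_* .
$$
Since $u$ is decreasing, $u(r_0)^{p-1}f<u^{p-1}f$ for $r\neq r_0$. Moreover $\int_0^{r_*}u^{p-1}f\,s\,ds=0$, because $y(r_*-)=0$. Hence $\int_0^{r_*}f\,s\,ds\in[-\infty,0)$, and
\begin{equation}\label{Wpos}
\liminf_{r\uparrow r_*}W>0 .
\end{equation}
On the other hand, $W\le(\theta-\gamma)y$ on $(r_0,r_*)$. If $r_*<R$, this contradicts \eqref{Wpos}.

Let $r_*=R$. On $(r_0,R)$ we have $r|f|'=y-2\theta|f|$, where $y$ is bounded and $\theta\ge\theta(r_0)>0$. So $|f|\le C$. For $r$ close to $R$, the monotonicity of $\theta$ and \eqref{basic} give
$$
(\theta(r)-\gamma)\,y(r)\le C\int_r^R(p-1)(\theta-\gamma)Z\,\frac{ds}s=CZ(r)\to0 ,
$$
which again contradicts \eqref{Wpos}.

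\smallskip
\emph{Case 2: $\la\le0$ on $(0,r_1)$.} Put
$$
W_0=W+r^2\la f=(\theta-\gamma)y+(\theta^2+Z)f .
$$
By \eqref{dW}, $W_0'=r^2\la f'\ge0$ on $(0,r_1)$, so $W_0(r_1)\ge0$. At $r_1$ we have $y=2\theta_1|f|$, where $\theta_1=\theta(r_1)$. Therefore
\begin{equation}\label{Z1}
Z(r_1)\le\theta_1(\theta_1-2\gamma).
\end{equation}
In particular $\theta_1>2\gamma$. By \eqref{basic}, $Z$ is decreasing on $(r_1,r_*)$ and $Z/r$ is integrable there.

On $[r_1,r_*)$ define
$$
\kappa=\frac y{|f|},\qquad \tilde\kappa=\kappa-\frac Z{\theta_1-\gamma}.
$$
By \eqref{fy}, $r\kappa'=\kappa(2\theta-\kappa)-(p-1)Z$. Since $\theta\ge\theta_1$, \eqref{basic} gives
$$
r\tilde\kappa'\ge\kappa(2\theta-\kappa).
$$
By \eqref{Z1} we have $0<\kappa-\tilde\kappa<\theta_1$. As $\kappa(r_1)=2\theta_1$, it follows that $\tilde\kappa(r_1)>\theta_1$. At a first point where $\tilde\kappa=\theta_1$ we would have $0<\kappa<2\theta_1$, and hence $\tilde\kappa'>0$, which is impossible. So $\kappa>\theta_1$ throughout, and
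$$
(\log y)'=-\frac{(p-1)Z}{r\kappa}\ge-\frac{(p-1)Z}{r\theta_1}.
$$
The right-hand side is integrable, contradicting $y(r_*-)=0$. This proves \eqref{claim}.

\step{Third step: uniqueness}
Let $N$ be the open set of those $a$ for which $u(\cdot\,;a)$ has a zero. For $a\in N$, \eqref{claim} gives $u'(R)w(R)>0$. Hence $R'(a)=-w(R)/u'(R)<0$. If a component of $N$ had a finite right endpoint, then $R(a)$ would stay bounded near it, and the endpoint would belong to $N$ by continuous dependence. Thus every component of $N$ is unbounded above.

Let $u=u(\cdot\,;a_0)$ be a positive solution in $\HH$. By \eqref{claim}, $\phi'=-y/(ru^2)$ is not integrable at infinity, so $w<0$ for large $r$. If also $w'\ge0$ for all large $r$, then $w$ is bounded and $y\le Cr|u'|$. This contradicts \eqref{claim}, because $\liminf_{r\to\infty} r|u'|=0$. We can therefore fix $b$ with
$$
w(b)<0,\qquad w'(b)<0,\qquad \la>pu^{p-1}\ \hbox{ on }[b,\infty).
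$$
For $a>a_0$ close to $a_0$, the difference $D=u-u(\cdot\,;a)$ satisfies $D(b)>0$ and $D'(b)>0$. As long as $0<D<u$, we have $(rD')'\ge r(\la-pu^{p-1})D>0$, so $D$ increases. Since $u\to0$, the function $u(\cdot\,;a)$ must vanish somewhere. Hence $(a_0,\infty)\subset N$, and there is at most one such $a_0$.

\step{Fourth step: nondegeneracy}
A radial element of $\ker L$ is a multiple of $\partial_au$. It is orthogonal to $Lu=-(p-1)u^p$, so \eqref{claim} forces it to vanish.

For the other angular modes we use $\psi=-u'>0$, which satisfies
$$
d(r\psi')=r\big(r^{-2}+\la-pu^{p-1}\big)\psi\,dr-ru\,d\la .
$$
For real $g\in C_0^\infty(0,\infty)$ this gives
$$
\int_0^\infty\Big(g'^2+\frac{g^2}{r^2}+(\la-pu^{p-1})g^2\Big)r\,dr
=\int_0^\infty\psi^2\Big[\Big(\frac g\psi\Big)'\Big]^2r\,dr+\int_0^\infty g^2\,\frac{ru}\psi\,d\la .
$$
By density and Fatou's lemma, the inequality $\ge$ holds for the radial profile $g$ of any element of $\HH$ with angular momentum $k\ne0$. If that element is in $\ker L$, the left-hand side is nonpositive. Then $g$ is a multiple of $\psi$, and the multiple is zero because $d\la\ne0$.

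\step{Fifth step: monotonicity of the mass}
Let $p\le3$ and $u=u_\om$. Denote by $\phi_0$, $y_0$ the functions of the second step, and now let $\phi$, $f$, $y$ be built in the same way from $w=\partial_\om u$. By \eqref{w},
\begin{equation}\label{yinh}
y'=(p-1)ru^{p+1}\phi-ru^2,\qquad y(0)=y(\infty)=0 .
\end{equation}
The function
$$
B=\frac{y_0y'-yy_0'}{ru^{p+1}}=(p-1)(y_0\phi-y\phi_0)-y_0u^{1-p}
$$
vanishes at the origin, and a direct computation gives $B'=-y_0(u^{1-p})'<0$. So $y/y_0$ is strictly decreasing. By \eqref{claim} it tends to $0$ at infinity. Hence $y>0$, and $\phi$ is strictly decreasing.

Next set
$$
W_1=(\theta-1)y+T\phi-\tfrac12r^2u^2=r^2\big(u'w'-quw-\tfrac12u^2\big)-y .
$$
By \eqref{basic} and \eqref{yinh},
$$
dW_1=(3-p)\,u^pw\,r\,dr-f\,d(r^2\la).
$$
We have $W_1(0+)=0$. Since $u,w\in\HH$, we also have $W_1(r_j)\to0$ along some sequence $r_j\to\infty$. Using \eqref{w} we obtain
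\begin{equation}\label{poh}
\lim_{j\to\infty}\int_{(0,r_j]}f\,d(r^2\la)=\frac{3-p}{p-1}\int_0^\infty u^2r\,dr\ge0 .
\end{equation}
Suppose that $M'(\om)=0$, that is, $\int_0^\infty f\,r\,dr=0$. Then $\phi$ has a zero $b$, and $f=u^2\phi$ is strictly decreasing on $(0,b)$ and negative on $(b,\infty)$. Moreover $\la$ can be replaced by $\la-\la(b)$ in \eqref{poh}. By Lemma \ref{lem:key} the left-hand side of \eqref{poh} is negative, a contradiction. \qed

\section{Proof of Theorem \ref{thm:main} on the Line}\label{sec:line}

Let $u\in\HH$ be a positive solution. Then $u''=(\la-u^{p-1})u$ for $x\ne0$, and $u'(0+)-u'(0-)=-\alpha u(0)$. The integrable function
$$
h_u=\tfrac12u'^2-\tfrac12\la u^2+\tfrac1{p+1}u^{p+1}
$$
satisfies $dh_u=-\frac12u^2d\la$ on each halfline. It is therefore nondecreasing on $\R^-$, nonincreasing on $\R^+$, and nonnegative. It vanishes identically only if $V$ is constant. Consequently
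\begin{equation}\label{nu}
-(\log u)''=\nu+\frac{p-1}{p+1}u^{p-1},\qquad \nu:=\frac{2h_u}{u^2}\,dx+\alpha\delta_0\ge0,\qquad \nu\ne0 .
\end{equation}
In particular $\log u$ is strictly concave. Thus $u$ decays at least exponentially and has a unique maximum point $x_m$, which need not be the origin.

\step{First step: uniqueness}
Let $v$ be another positive solution, $z=v/u$ and $Y=uv'-u'v=u^2z'$. Then $Y$ is of class $C^1$, tends to $0$ at $\pm\infty$, and
\begin{equation}\label{Y}
Y'=uv(u^{p-1}-v^{p-1}).
\end{equation}
For large $x$ the product $uv$ is decreasing, so
$$
|(\log z)'|=\frac{|Y|}{uv}\le\int_x^\infty(u^{p-1}+v^{p-1}).
$$
A similar bound holds near $-\infty$. Hence $z$ is bounded, and the function
$$
X=z^2h_u-h_v=\frac{v^2}2\Big(\frac{u'^2}{u^2}-\frac{v'^2}{v^2}\Big)+\frac{v^2(u^{p-1}-v^{p-1})}{p+1}
$$
is integrable. Away from the origin $X'=2zz'h_u$, and the jump of $X$ at the origin is $\alpha zY$. That is, $dX=zY\,d\nu$.

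If $Y\equiv0$, then $u=v$ by \eqref{Y}. Otherwise, exchanging $u$ and $v$ if necessary, let $(a,b)$ be a component of $\{Y>0\}$. On it $z$ is increasing and $X$ is nondecreasing. Since $Y$ vanishes at both ends, \eqref{Y} forces $z(a+)<1<z(b-)$. So $X(a+)>0$ if $a$ is finite, and $X(b-)<0$ if $b$ is finite. At an infinite endpoint $X$ tends to $0$. The only possibility is $(a,b)=\R$ and $X\equiv0$, which contradicts $\nu\ne0$.

\step{Second step: nondegeneracy}
Let $w\in\HH$ be real, with $Lw=-cu$ and $c\in\{0,1\}$. The function $y=u'w-uw'$ is of class $C^1$, tends to $0$ at $\pm\infty$, and
\begin{equation}\label{y1}
y'=(p-1)u^pw-cu^2 .
\end{equation}
Put
$$
K=y'-(p+1)\frac{u'}u\,y=u^{p+1}\Big(\frac y{u^{p+1}}\Big)' .
$$
From \eqref{nu} and \eqref{y1} we compute
\begin{equation}\label{dK}
dK=(p+1)\,y\,d\nu+(p-1)c\,uu'\,dx .
\end{equation}
For $x>x_m$ and $k>0$, concavity of $\log u$ gives $|u'/u|\int_x^\infty u^k\le u^k/k$, and similarly for $x<x_m$. As $w$ is bounded, $K\to0$ at $\pm\infty$. At the zeros of $y$ we have $K=y'$. Hence
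\begin{equation}\label{ends}
K(a+)\ge0\ge K(b-)\qquad\hbox{for every component $(a,b)$ of $\{y>0\}$},
\end{equation}
and the opposite inequalities hold for the components of $\{y<0\}$.

Let $c=0$. By \eqref{dK} and \eqref{ends}, $K$ vanishes on any component of $\{y\ne0\}$. There $y$ is a nonzero multiple of $u^{p+1}$, so the component is $\R$. Then \eqref{dK} gives $\nu=0$, which is false. Thus $y\equiv0$, and $w=0$ by \eqref{y1}.

\step{Third step: monotonicity of the mass for $p\le3$}
If $V$ is constant, say $V=0$, part c) follows from the explicit formula
$$
M(\om)=C_p\,\om^{\frac{5-p}{2(p-1)}}\int_{\alpha/(2\sqrt\om)}^1(1-t^2)^{\frac{3-p}{p-1}}\,dt
$$
of \cite{ANV}. So let $V$ be nonconstant, and take $c=1$ and $w=\partial_\om u$.

By \eqref{dK} and \eqref{ends}, a component $(a,b)$ of $\{y>0\}$ satisfies $u(b)\le u(a)$, and so $b>x_m$. Likewise a component $(a,b)$ of $\{y<0\}$ has $a<x_m$. Hence there is $x_1\in[-\infty,\infty]$ such that
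\begin{equation}\label{sign}
y\le0\ \hbox{ for }x<x_1,\qquad y\ge0\ \hbox{ for }x>x_1 .
\end{equation}
Moreover $y$ vanishes on no interval. Otherwise $w/u$ would be constant there, and then so would $u$, by \eqref{y1}.

The function $G=K-\frac{p-1}2u^2$ tends to $0$ at $\pm\infty$ and satisfies $dG=(p+1)y\,d\nu$. By \eqref{sign}, $G\le0$. Since $h_u>0$ on some interval, $G\not\equiv0$. In particular $G$ is not monotone, so $x_1$ is finite.

Eliminating $yu'/u$ by means of the definition of $K$, we find
$$
(p+1)(yu^{1-p})'=u^{1-p}\big(2y'+(p-1)K\big).
$$
By \eqref{y1}, this is the identity
\begin{equation}\label{magic}
2(p-1)\,uw=(p+1)(yu^{1-p})'+\frac{(3-p)(p+1)}2\,u^{3-p}-(p-1)u^{1-p}G .
\end{equation}
Integrate over $(-R,R)$ with $R>|x_1|$. The boundary term is nonnegative by \eqref{sign}. Letting $R\to\infty$, we conclude that
$$
M'(\om)=2\int uw\ge\int u^{1-p}|G|>0 .
$$

\step{Fourth step: even wells}
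Let $V$ be even and nonconstant, and let $p\le5$. By uniqueness $u$ and $w$ are even, so $x_m=x_1=0$, and both $u$ and $w/u$ are strictly decreasing on $\R^+$. Put $f=uw$ and
$$
W=x\big(u'w'-(\la-u^{p-1})f-\tfrac12u^2\big)+\tfrac12(uw'-3u'w).
$$
On $\R^+$ we have
$$
dW=\tfrac{5-p}2\,u^pw\,dx-f\,d(x\la)-f\la\,dx,\qquad W(0+)=\tfrac\alpha2f(0),
$$
and $W\to0$ along a sequence tending to infinity.

Suppose that $\int_0^\infty f=0$. Then $f$ is positive and decreasing up to its only zero $b$, and negative afterwards. Integrating $dW$ and using \eqref{w}, we get
$$
\int_0^\infty f\,d\big[x(\la-\la(b))\big]+\int_0^\infty f\,(\la-\la(b))\,dx\ge0 .
$$
The first term is negative by Lemma \ref{lem:key}, and the second is nonpositive. Thus $M'\neq0$. \qed

\section{Proof of Corollaries \ref{cor:gs} and \ref{cor:GP}}\label{sec:cor}

We use the duality between energy and action observed in \cite{DST}. Extend the least action $d$ by $d=0$ on $(-\infty,\om_0]$. Every $v\in\HH$ of mass $\mu>0$ lies on the Nehari manifold of frequency
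$$
\om_v=\big(\|v\|_{p+1}^{p+1}-Q(v)\big)/\mu ,
$$
and $\SSS_{\om_v}(v)=\frac{p-1}{2(p+1)}\|v\|_{p+1}^{p+1}>0$. Therefore
\begin{equation}\label{dual}
\EE(v)=\SSS_{\om_v}(v)-\frac\mu2\,\om_v\ \ge\ d(\om_v)-\frac\mu2\,\om_v .
\end{equation}

By \eqref{dprime} and Theorem \ref{thm:main} c), $d$ is convex on $\R$ and strictly convex on $(\om_0,\infty)$. The asymptotics in Lemma \ref{lem:var} then give $M(\om_0+)=0$ and $M(\infty)=\mu_*$.

Let $\mu=M(\om)$. The convex function $s\mapsto d(s)-\mu s/2$ has its only minimum at $s=\om$, with value $\EE(u_\om)$. By \eqref{dual}, $u_\om$ is an energy ground state, and every energy ground state of mass $\mu$ is an action ground state of frequency $\om$. By Lemma \ref{lem:var} and uniqueness, these are the functions $e^{i\vartheta}u_\om$. This proves b).

If $v_k$ is a minimizing sequence, \eqref{dual} gives $\om_{v_k}\to\om$ and $\SSS_{\om_{v_k}}(v_k)\to d(\om)$. Hence $\|v_k\|_{p+1}\to\|u_\om\|_{p+1}$ and $Q_\om(v_k)\to Q_\om(u_\om)$, and a) follows from Lemma \ref{lem:var}.

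Part c) follows as in \cite{CL}. If it failed, conservation of mass and energy would produce functions $v_k$ at distance at least $\ep$ from the orbit, with $\|v_k\|_2^2\to\mu$ and $\EE(v_k)\to\EE(u_\om)$. The proof of a) applies to such sequences as well, and gives a contradiction.

For Corollary \ref{cor:GP}, the substitution $v=\sqrt a\,u$ turns the functional into $2\EE(v)/a$ with $p=3$, and the constraint into $\|v\|_2^2=a$. Positive constrained critical points correspond to the functions $u_\om$ with $M(\om)=a$. All the assertions then follow from Corollary \ref{cor:gs}. \qed

\section{Appendix I: Review of Existence and Symmetry}

The arguments of this appendix are standard; see \cite{L,BL} for the first lemma and \cite{GNN} for the second. For $\om>\om_0$ define
$$
m(\om)=\inf_{v\ne0}\frac{Q_\om(v)}{\|v\|_{p+1}^2},\qquad d(\om)=\frac{p-1}{2(p+1)}\,m(\om)^{\frac{p+1}{p-1}} .
$$
Then $d(\om)$ is the infimum of $\SSS_\om$ on the Nehari manifold, and action ground states are suitably normalized minimizers for $m(\om)$. For the free laplacian we write $m_0$, $d_0$ and $M_0=2d_0'$. By scaling, $d_0(\om)=d_0(1)\,\om^\sigma$ with $\sigma=\frac{p+1}{p-1}-\frac n2$.

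\begin{lem}\label{lem:var}
Let $H$ be a single well and $\om>\om_0$. Minimizing sequences for $m(\om)$, normalized in $L^{p+1}$, are relatively compact in $\HH$. Every minimizer is a complex multiple of a positive solution of \eqref{stat}. Moreover $d(\om)=o(\om-\om_0)$ as $\om\downarrow\om_0$, and $d(\om)/d_0(\om)\to1$ as $\om\to\infty$.
\end{lem}

\begin{proof}
If $V_\infty=\infty$, the embedding $\HH\subset L^{p+1}$ is compact. Otherwise, testing with a free soliton gives $m(\om)<m_\infty:=m_0(\om+V_\infty)$. Let $v_k\rightharpoonup v$ be a normalized minimizing sequence, and let $t=\|v\|_{p+1}^{p+1}$. Since $v_k-v\to0$ locally, $Q_\om(v_k-v)\ge m_\infty\|v_k-v\|_{p+1}^2+o(1)$. The Brezis--Lieb lemma yields
$$
m\ge m\,t^{\frac2{p+1}}+m_\infty(1-t)^{\frac2{p+1}} .
$$
Hence $t=1$ and the convergence is strong.

If $v$ is a minimizer, so is $|v|$, which is positive by the maximum principle. Equality in $|\nabla|v||\le|\nabla v|$ makes the phase constant.

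Testing with the first eigenfunction gives $m(\om)\le C(\om-\om_0)$. Finally, after the scaling $x\mapsto x/\sqrt\om$ the defect tends to zero on test functions as $\om\to\infty$, and its negative part tends to zero as a form on $H^1$. Thus $m(\om)/m_0(\om)\to1$.
\end{proof}

The compactness argument uses only the inequality $m<m_\infty$. It also applies to the bounded potentials of Appendix II. If the limits of $V$ at $\pm\infty$ differ, $m_\infty$ is computed with the smaller one.

\begin{lem}\label{lem:sym}
If $n=2$ and $H$ is a single well, every positive solution $u\in\HH$ of \eqref{stat} is radial.
\end{lem}

\begin{proof}
For $s>0$, let $u_s$ and $V_s$ be the reflections of $u$ and $V$ across the line $x_1=s$. In $\Sigma_s=\{x_1>s\}$ we have $V\ge V_s$ and
\begin{equation}\label{refl}
(-\Delta+\la)(u_s-u)=u_s^p-u^p+(V-V_s)u_s .
\end{equation}
Let $A_s=\Sigma_s\cap\{u>u_s\}$ and $z=(u-u_s)1_{A_s}\in\HH$. Testing \eqref{refl} with $z$ gives
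$$
m(\om)\|z\|_{p+1}^2\le Q_\om(z)\le p\,\|u\|_{L^{p+1}(A_s)}^{p-1}\|z\|_{p+1}^2 .
$$
So $A_s$ is empty whenever $\|u\|_{L^{p+1}(A_s)}$ is small, and in particular for large $s$.

Let $s_0\ge0$ be the least number such that $A_s=\emptyset$ for all $s>s_0$, and suppose that $s_0>0$. If $u_{s_0}\equiv u$, then $V_{s_0}=V$ and $V$ is constant, which is excluded. So $u_{s_0}>u$ in $\Sigma_{s_0}$ by the strong maximum principle. Dominated convergence gives $\|u\|_{L^{p+1}(A_s)}\to0$ as $s\to s_0$, contradicting the minimality of $s_0$. Hence $s_0=0$. As the direction is arbitrary, $u$ is radial.
\end{proof}

\section{Appendix II: Construction of the Counterexamples}

We prove Proposition \ref{prop:sharp}. In parts a) and c) it suffices to show that $d$ is not convex, for the following reason.

In these examples $d$ is continuous, is $o(\om-\om_0)$ at $\om_0$, and is superlinear at infinity when $p<1+4/n$. If it is not convex, a line of some slope $\mu/2>0$ supports its graph at two points $\om_1,\om_2>\om_0$. Let $v_j$ be an action ground state of frequency $\om_j$. Using $v_j$ as a test function, we bound $d$ from above by a smooth function that touches it at $\om_j$ with slope $\|v_j\|_2^2/2$. Hence $\|v_j\|_2^2=\mu$, and by \eqref{dual} both $v_1$ and $v_2$ are energy ground states.

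\subsection{An asymmetric well on the line}
Let $p>3$ and $\alpha=1$. Let $V=0$ on $(0,\ell)$ and $V=3$ elsewhere. For finite $\ell$ this is a single well. As $\ell\to\infty$, its least action $d_\ell$ decreases pointwise to the least action $d_\infty$ of the problem with $\ell=\infty$, whose form $Q$ is nonnegative. It is therefore enough to show that $d_\infty$ is not convex near $\om=1$.

Let $\ell=\infty$ and $\om>0$. A positive solution has $h_u=0$ on both halflines. Put $u_0=u(0)$ and $k=u'(0+)/u_0$. Then
$$
k^2=\om-\tfrac2{p+1}u_0^{p-1},\qquad (k+1)^2=k^2+3 .
$$
Hence $k=1$ and $u_0^{p-1}=\frac{p+1}2(\om-1)$.

For $\om\le1$ there is thus no positive solution, and $m(\om)$ is not attained. This excludes $m<m_0$, while translating test functions to the right gives $m\le m_0$. So $d_\infty=d_0$ on $(0,1]$.

For $\om>1$ a solution exists. It is obtained from the free soliton by replacing the left tail below the level $u_0$ with a tail of the soliton of frequency $\om+3$. As $\om\downarrow1$, these two tails have masses $(\frac12+o(1))u_0^2$ and $(\frac14+o(1))u_0^2$. So the solution has mass
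$$
M_0(\om)-(c+o(1))(\om-1)^{\frac2{p-1}},\qquad c>0 .
$$
Since $p>3$, this is less than $M_0(1)$ for $\om$ close to $1$. The action of the solution tends to $d_0(1)$ as $\om\downarrow1$, and its derivative is half the mass. Therefore
$$
d_\infty(\om)<d_0(1)+(\om-1)\,d_0'(1)
$$
for $\om>1$ close to $1$, and $d_\infty$ is not convex.

\subsection{Two positive solutions for $n\ge3$}
Fix $\beta$ with
$$
\frac2p<\beta<\min\Big\{\frac2{p-1},\,n-2\Big\},
$$
and for small $\ep>0$ put $\tau=\ep^{n-2-\beta}$.

The radial solutions of $-\Delta u+u=u^p$ that decay at infinity form, near $\Phi$, a $C^1$ curve $u=\Phi+\tau\psi+o(\tau)$ on each interval $[r_1,\infty)$. Here $\psi$ is a nonzero decaying solution of the linearized equation. Since $\Phi$ is nondegenerate among radial functions \cite{K}, $\psi$ is singular at the origin. We normalize it so that $\psi\sim r^{2-n}$ as $r\to0$.

We continue $u$ inwards from a small fixed $r_1$ to $\ep$. The difference $D=u-\Phi$ satisfies $|\Delta D|\le C(1+|D|^{p-1})|D|$. As long as $0<D\le2\tau r^{2-n}$, the variation of $r^{n-1}D'$ is therefore at most
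$$
C\tau\int_\ep^{r_1}\big(1+(\tau s^{2-n})^{p-1}\big)s\,ds\le C\tau\big(r_1^2+o(1)\big),
$$
where we used $\beta(p-1)<2$. By continuity, on $[\ep,r_1]$ the functions $D$ and $D'$ agree with $\tau r^{2-n}$ and its derivative up to a relative error. This error is as small as we wish if first $r_1$ and then $\ep$ are small. In particular $u(\ep)$ is comparable to $\ep^{-\beta}$, and $\theta=-\ep u'(\ep)/u(\ep)$ is close to $n-2$.

For $r<\ep$ define $u(r)=u(\ep)\exp\big(\frac\theta2(1-r^2/\ep^2)\big)$ and
$$
V=\frac{\Delta u}u+u^{p-1}-1=\frac{\theta^2r^2}{\ep^4}-\frac{n\theta}{\ep^2}+u^{p-1}-1 ,
$$
and let $V=0$ for $r\ge\ep$. Since $u^{p-1}=o(\ep^{-2})$, the potential is negative and increasing on $(0,\ep)$. By construction $u$ is a positive solution of \eqref{stat} with $\om=1$. In particular $H+1$ is positive definite, and an action ground state exists.

For any cutoff function $\chi$,
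$$
\langle L(\chi u),\chi u\rangle=\int u^2|\nabla\chi|^2-(p-1)\int u^{p+1}\chi^2 .
$$
Let $\varrho=\tau^{1/(n-2)}\gg\ep$. Take $\chi_1$ equal to $1$ for $r<\varrho$ and to $0$ for $r>2\varrho$. Take $\chi_2$ equal to $0$ for $r<2\varrho$ and to $1$ for $r>3\varrho$. Since $u=O(1)$ for $r\ge\varrho$, the first integral is $O(\tau)$ in both cases. For $\chi_1$ the second integral is at least $c\,\ep^{n-\beta(p+1)}=c\,\tau\ep^{2-\beta p}\gg\tau$. For $\chi_2$ it is at least a positive constant.

So $u$ has Morse index at least two. An action ground state has Morse index one, and is therefore a second positive solution.

\subsection{Two energy ground states for $n\ge3$}
Let $V=-\ep1_{\{|x|<1\}}$, and first let $p=1+4/n$, so that $d_0$ is linear. By rearrangement, action ground states can be taken radial. As $\ep\to0$ they converge to the free soliton, by radial compactness and \cite{K}. Using each of the two minimizers as a test function for the other problem, we obtain, for fixed $\om>0$,
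$$
d(\om)=d_0(1)\,\om-\frac\ep2F(\om)+o(\ep),\qquad F(\om)=\int_{|x|<\sqrt\om}\Phi^2\,dx .
$$
As $\om\to0$ we have $F(\om)\sim c\,\om^{n/2}$, so $F$ is not concave when $n\ge3$. For small fixed $\ep$, the convexity inequality for $d$ thus fails strictly at three points. By H\"older's inequality $-\log m(\om)$ is a convex, hence continuous, function of $1/(p+1)$. So the failure persists for all nearby $p$. \qed

\end{document}
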